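\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{millerthm}{Miller's theorem~\cite{miller}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{move}{Move}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Fibering ribbon disks whose bands turn back]{Fibering the complements of ribbon disks whose bands turn back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset B^4$ be a ribbon disk bounded by a fibered knot. Miller proved that the fibration extends over the complement of $D$ if the bands of $D$ are transverse to all fibers. We show that it still extends when the bands turn back any number of times, provided that each fiber is crossed backward at most once. If we assume only that one fiber is never crossed backward, then that fiber and $D$ cobound a handlebody which cuts the disk exterior into an $h$-cobordism. In particular, a ribbon disk for the unknot is smoothly trivial if there is a spanning disk that each band crosses in one direction only.
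\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We work with smooth oriented manifolds, and write $S^1=\R/\Z$.

\begin{definition}
A properly embedded disk $D\subset B^4$ is \emph{ribbon} if the radius restricts to a Morse function on $D$ without interior maxima. A knot $K\subset S^3$ is \emph{fibered} if its exterior $X$ has a fibration $p\colon X\to S^1$ which near $\partial X$ is the meridional coordinate. We write $F_\theta=p^{-1}(\theta)$.
\end{definition}

Casson and Gordon~\cite{cg83} showed that if a fibered knot bounds a ribbon disk, then its closed monodromy extends over a handlebody. This produces a fibered disk in some homotopy $4$-ball, but does not identify it with the disk one started from. The following question is left over.

\begin{question}\label{q:main}
If $D$ is a ribbon disk for a fibered knot, does $p$ extend to a fibration of $B^4\setminus\nu(D)$?
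\end{question}

Even for the unknot this is open. There it would imply Suzuki's conjecture~\cite{suzuki} that a $2$-knot with unknotted equator is unknotted.

A ribbon disk with $n$ saddles is described by a \emph{band diagram}: $n$ disjoint bands attached to $K$, along which surgery yields the $(n+1)$-component unlink. We regard the cores $\gamma_1,\dots,\gamma_n$ of the bands as properly embedded arcs in $X$. The best result on Question~\ref{q:main} that we know of is the following.

\begin{millerthm}
If every core is transverse to every fiber, then $p$ extends to a fibration of $B^4\setminus\nu(D)$ by handlebodies.
\end{millerthm}

Miller deduces a positive answer for disks with two minima, extending Scharlemann's theorem for the unknot~\cite{scharlemann}. In this paper we allow the cores to have turning points.

\begin{definition}
Orient each core in either direction, and assume that $p|_{\gamma_i}$ is Morse with no critical point at an end. A point of $\gamma_i$ is \emph{backward} if the derivative of $p$ along $\gamma_i$ is $\le 0$ there. The backward points form finitely many closed arcs, the \emph{descents}. A fiber is \emph{forward} if it contains no backward point.
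\end{definition}

Miller's hypothesis says that, for some orientations, every fiber is forward.

\begin{theorem}\label{thm:fiber}
Let $D$ be a ribbon disk for a fibered knot. Suppose that $D$ has a band diagram in which every fiber contains at most one backward point. Then $p$ extends to a fibration of $B^4\setminus\nu(D)$ by handlebodies.
\end{theorem}

There is no bound on the number of descents, and every band may have some. Section~\ref{sec:example} gives a diagram which satisfies this hypothesis and whose bands cannot be isotoped to be transverse.

The second theorem constrains the bands on a single fiber. Away from it they may be knotted and linked in any way.

\begin{theorem}\label{thm:onefiber}
Let $D$ be a ribbon disk for a fibered knot. Suppose that $D$ has a band diagram with $m$ descents in which some fiber $F$ is forward. Then $F\cup D$ bounds a handlebody $H\subset B^4$, and $\pi_1H$ maps isomorphically onto the commutator subgroup of $\pi_1(B^4\setminus\nu(D))$. Cutting $B^4\setminus\nu(D)$ along $H$ gives an $h$-cobordism rel boundary from $H$ to $H$, built from $m$ $2$-handles and $m$ $3$-handles.
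\end{theorem}

For the unknot, the handlebody alone settles the question.

\begin{corollary}\label{cor:unknot}
Let $D$ be a ribbon disk for the unknot. Suppose that in some band diagram there is a spanning disk $F\subset S^3$ which each core crosses in one direction only. Then $D$ is smoothly isotopic rel boundary to the standard disk. Hence a $2$-knot is unknotted if it is the union of two such ribbon disks along an unknotted equator.
\end{corollary}

\begin{proof}
The disk $F$ is a fiber of a fibration of the unknot exterior, and it is forward for suitable orientations of the cores. By Theorem~\ref{thm:onefiber}, $F\cup D$ bounds a $3$-ball.
\end{proof}

When the bands miss $F$ altogether, the unknotting also follows from Livingston's theorem on surfaces bounding the unlink~\cite{livingston}.

A ribbon concordance from $K$ down to a knot $J$ also has band diagrams. Surgery on the bands now gives the split union of $J$ with an $n$-component unlink. If $K$ is fibered then so is $J$~\cite[Proposition 5]{miyazaki}.

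\begin{theorem}\label{thm:concordance}
Theorems~\ref{thm:fiber} and~\ref{thm:onefiber} hold for the exterior of a ribbon concordance from a fibered knot $K$ down to $J$, with handlebodies replaced by compression bodies from a fiber of $K$ to a fiber of $J$.
\end{theorem}

All three theorems come from a statement about handle decompositions.

\begin{definition}\label{def:adapted}
Let $\Theta\subset S^1$ be finite and nonempty. The fibers $F_\theta$, $\theta\in\Theta$, cut $X$ into \emph{slabs}. Let $L\subset X$ be a link. A Morse function $f\colon X\to S^1$ is \emph{adapted} to $(L,\Theta)$ if:
\begin{itemize}
\item $f$ has only critical points of index $1$ and $2$, none of them on $L$;
\item $f=p$ near $\partial X$, and for $\theta\in\Theta$ we have $f^{-1}(\theta)=F_\theta$ and $f=p$ near $F_\theta$;
\item on each component of $L$, $f$ is Morse with exactly two critical points.
\end{itemize}
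\end{definition}

\begin{theorem}\label{thm:main}
Let $W$ be the exterior of a concordance in $S^3\times I$ between fibered knots $K$ and $J$. Suppose that $W$ is obtained from $X\times I$ by attaching $2$-handles along a link $L$, and then $3$-handles. Let $f$ be adapted to $(L,\Theta)$, with $m_j$ critical points of index $2$ in the $j$th slab.
\begin{enumerate}
\item The fibers $F_\theta$, $\theta\in\Theta$, extend to disjoint compression bodies in $W$ ending on fibers of $J$. The fundamental group of each maps isomorphically onto the commutator subgroup of $\pi_1W$.
\item These compression bodies cut $W$ into $h$-cobordisms rel boundary. The $j$th one is built from $m_j$ $2$-handles and $m_j$ $3$-handles.
\item If $m_j\le1$ for all $j$, then $p$ extends to a fibration of $W$ by compression bodies.
\end{enumerate}
\end{theorem}

\begin{remark}
The criterion in (3) is also necessary. Suppose $W$ is fibered by compression bodies $F\times I\cup(2\text{-handles})$. Each $2$-handle of the fiber gives $W$ one $2$-handle, attached along a curve in a fiber of $K$, and one $3$-handle (compare~\cite{lm}). After a small tilt of these curves, $p$ itself is adapted.
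\end{remark}

We do not answer Question~\ref{q:main} in general. Section~\ref{sec:questions} describes what is missing.

Our method starts from Miller's idea of following a circle-valued Morse function through the levels of $W$ while recording the direction in which each critical value moves. Our signs are her types; see~\cite{bnr} for the underlying Morse theory and~\cite{mz} for other extensions of circle-valued functions over disk exteriors. We add three things. We allow interior critical points of index $2$ and $3$. We simplify the level surfaces using Haken's lemma, as in thin position for $3$-manifolds~\cite{st,mg}, instead of using the minimum disks. Finally, we use the fact that $W$, cut along a level, is a ribbon homology cobordism from a $3$-manifold to itself. The last step is modeled on work of Gordon~\cite{gordon} and Agol~\cite{agol}. Agol and Ren~\cite{ar} have recently studied the abstract compression of the monodromy given by a ribbon concordance; our concern is to realize a compression body inside the given exterior.

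\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:signed}: We define signed maps on $4$-manifolds.
\item Section~\ref{sec:blocks}: We give six moves which extend a signed map.
\item Section~\ref{sec:proof}: We prove Theorem~\ref{thm:main}.
\item Section~\ref{sec:bands}: We deduce Theorems~\ref{thm:fiber}, \ref{thm:onefiber} and~\ref{thm:concordance}.
\item Section~\ref{sec:example}: We give an example.
\item Section~\ref{sec:questions}: We state the remaining problems.
\end{itemize}

\section{Signed maps on $4$-manifolds with boundary}\label{sec:signed}

\subsection{Basic definitions}
Fix $X$, $p$ and $\Theta$. We consider compact $4$-manifolds $P$ with
\[\partial P=X\cup(\partial X\times I)\cup N.\]
We call $N$ the \emph{free end}. Its boundary is one torus, and it may have closed components.

\begin{definition}
A \emph{signed map} is a map $\Phi\colon P\to S^1$ such that:
\begin{itemize}
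\item $\Phi|_X=p$, and $\Phi$ is a fibration on each torus $\partial X\times\{t\}$;
\item the critical points of $\Phi$ are interior and nondegenerate;
\item the \emph{end function} $f=\Phi|_N$ is Morse;
\item the points of $\Theta$ are regular values of $\Phi$ and $f$.
\end{itemize}
A critical point of $f$ is \emph{positive} or \emph{negative} according to the sign of the outward derivative of $\Phi$. It is \emph{good} if it is positive of index $0$ or $1$, or negative of index $2$ or $3$.
\end{definition}

The good points are Miller's singularities of types II and III.

Let $r=|\Theta|$, and list the lifts of $\Theta$ to $\R$ in increasing order as $\theta_j$, $j\in\Z$. Thus $\theta_{j+r}=\theta_j+1$. Lift $\Phi$ and $f$ to real functions on the infinite cyclic covers, keeping the same names, and put
\[V_j=\Phi^{-1}(\theta_j),\qquad Z_j=\Phi^{-1}[\theta_j,\theta_{j+1}],\qquad S_j=f^{-1}(\theta_j),\qquad M_j=f^{-1}[\theta_j,\theta_{j+1}].\]
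We call the $M_j$ the \emph{slabs} of $N$. Each $S_j$ has exactly one boundary circle. All modifications are made downstairs, so they are periodic in $j$.

\begin{definition}
A signed map is \emph{$\pi_1$-surjective} if every $V_j$ and $Z_j$ is connected and both maps $\pi_1V_j\to\pi_1Z_j\leftarrow\pi_1V_{j+1}$ are onto. It is \emph{ordered} if all critical points of $f$ are good and, for each $j$, some regular value $\tau_j\in(\theta_j,\theta_{j+1})$ lies above the positive points of $M_j$ and below the negative ones.
\end{definition}

For an ordered map, write
\[C_j^-=f^{-1}[\theta_j,\tau_j],\qquad T_j=f^{-1}(\tau_j),\qquad C_j^+=f^{-1}[\tau_j,\theta_{j+1}].\]
If $S_j$ and $S_{j+1}$ have no sphere components, this gives a Heegaard splitting of each component of $M_j$.

\subsection{Extending over a collar}

\begin{lemma}\label{lem:collar}
Let $\Phi$ be a signed map with end function $f_0$. Let $f_t\colon N\to S^1$, $t\in[0,1]$, be a path of maps which are fibrations on $\partial N$, with $f_1$ Morse. Suppose that $\{(x,t):d_xf_t=0\}$ is the disjoint union of closed sets $\Gamma_+$ and $\Gamma_-$, where $\Gamma_\pm$ contains the critical points of $f_0$ of sign $\pm$, and $\pm\partial_tf_t\ge0$ on $\Gamma_\pm$.

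Then $\Phi$ extends over a collar $N\times[0,1]$ with no new critical points. The new end function is an arbitrarily small perturbation of $f_1$, supported near its critical points. It has the same critical points as $f_1$, and those in $\Gamma_\pm$ have sign $\pm$.
\end{lemma}

\begin{proof}
Choose $\rho\colon N\times[0,1]\to[-1,1]$, supported near $\Gamma_+\cup\Gamma_-$ and equal to $\pm1$ near $\Gamma_\pm$. Set $\Phi(x,t)=f_t(x)+\epsilon t\rho(x,t)$. For small $\epsilon>0$ the derivative in $x$ vanishes exactly on $\Gamma_+\cup\Gamma_-$, and there the derivative in $t$ is nonzero with the stated sign. Along $N\times\{0\}$, the two one-sided differentials agree on $TN$. Where they vanish on $TN$, their normal components have the same sign. So no convex combination of them is zero, and we can smooth the seam without creating critical points.
\end{proof}

The perturbation affects none of our arguments, and we will not mention it again.

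\section{Building blocks: six moves}\label{sec:blocks}

Each move takes a signed map with end function $f$ and extends it over a collar or a handle. Only Move~\ref{mv:flip} creates a critical point of $\Phi$.

\subsection{Moves on a collar}

\begin{move}[Moving a critical value]\label{mv:slide}
Let $q$ be a negative critical point. Suppose that, for some gradient-like vector field, its descending disk reaches the level $a$ without running into a critical point. The usual rearrangement~\cite[\S4]{milnorh} gives a path of Morse functions, supported near this disk, along which $f(q)$ decreases to any chosen value above $a$ while the other critical values stay fixed. Apply Lemma~\ref{lem:collar}. Symmetrically, we may raise a positive point along its ascending disk.
\end{move}

\begin{move}[Changing a sign]\label{mv:flip}
Let $q$ be a positive point of index $i$, and let $\rho$ be a bump function equal to $1$ near $q$. Let $u\colon[0,1]\to\R$ be small, with $u(0)=u(1)=0$ and with a nondegenerate maximum as its only critical point. Extend $\Phi$ by $f(x)+u(t)\rho(x)$, treating the other critical points of $f$ as in Lemma~\ref{lem:collar}. Then $q$ becomes negative, and $\Phi$ gains one critical point, of index $i+1$ and with value close to $f(q)$.
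\end{move}

\begin{move}[Rewriting a region of one sign]\label{mv:rewrite}
Let $a<b$ be regular values of $f$ with no $\theta_j$ strictly between them. Suppose that all critical points in $M=f^{-1}[a,b]$ have the sign $\pm$; if there are none, choose either sign. Let $f'\colon M\to[a,b]$ be any Morse function which equals $f$ near $\partial M$ and has the same preimages of $a$ and $b$. We can replace $f|_M$ by $f'$, up to a reparametrization of $[a,b]$, so that all new critical points have the sign $\pm$.

Indeed, put $f_t=(1-t)f+tf'$ on $M$. The critical values of all the $f_t$ lie in a compact subset of $(a,b)$. Choose $\chi\ge0$, supported in $(a,b)$ and equal to $1$ on this subset, and choose $c>\max|f'-f|$. Let $\lambda_t$ be the flow of $\pm c\chi\,\partial_\theta$. A flow preserves its generating vector field, so
\[\partial_t(\lambda_t\circ f_t)=\lambda_t'(f_t)\,\bigl(\pm c\chi(f_t)+f'-f\bigr).\]
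This has the sign $\pm$ at every critical point of $f_t$. Apply Lemma~\ref{lem:collar} to $\lambda_t\circ f_t$.

This move may also be performed on a single component of $N$.
\end{move}

\subsection{Moves which attach a handle}

\begin{lemma}\label{lem:normal}
Let $\eta$ be a framed compact arc or circle in the interior of a $3$-manifold. Let $f$ be a real function near $\eta$ without critical points, such that $h=f|_\eta$ has finitely many critical points. Then there are tubular coordinates $(s,y_1,y_2)$, inducing the given framing up to homotopy, in which $f=h(s)+y_1$.
\end{lemma}

\begin{proof}
Represent the framing by vector fields $e_1,e_2$ along $\eta$ with $df(e_1)=1$ and $df(e_2)=0$ near the critical points of $h$. Adding multiples of the tangent vector makes these equations hold everywhere on $\eta$. Take tubular coordinates tangent to $e_1,e_2$, and replace $y_1$ by $f-h(s)$, which has the same differential along $\eta$.
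\end{proof}

\begin{move}[A $2$-handle]\label{mv:two}
Let $\ell\subset N$ be a framed knot missing the critical points of $f$. Suppose that $f|_\ell$ has degree zero and is Morse with two critical points, whose values are not in $\Theta$. Parametrize $\ell$ so that $f|_\ell=a+b\cos s$ with $b>0$. Extend the coordinates of Lemma~\ref{lem:normal} to $P$ using an inward coordinate $\varrho\ge1$. Put $x=(\varrho\cos s,\varrho\sin s)$, and replace $y_1$ by $\Phi-a-bx_1$. Near $\ell$, this identifies $P$ with $\{|x|\ge1\}\subset\R^2\times\R^2$, and
\[\Phi=a+bx_1+y_1.\]
Attach the handle $\{|x|\le1,\ |y|\le\delta\}$ and extend $\Phi$ by the same formula. Round the corner by a small curve in the $(|x|,|y|)$-plane whose curvature is nonzero wherever its tangent is not parallel to an axis.

The outward normal of the new free end is $(-\alpha x/|x|,\beta y/|y|)$ with $\alpha,\beta\ge0$. It is parallel to $\nabla\Phi=(b,0,1,0)$ at exactly two points, both on the rounded corner, where $\alpha/\beta=b$.

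At the first point, $x/|x|=(-1,0)$ and $y/|y|=(1,0)$, and the sign is positive. The end function has a minimum in the angle of $x$, a maximum in the angle of $y$, and a minimum along the rounding curve. So the index is $1$. At the second point everything is reversed, so it is negative of index $2$. Both new points are good, and their values are close to the minimum and the maximum of $f|_\ell$, respectively.
\end{move}

\begin{move}[A $3$-handle]\label{mv:three}
Let $\sigma$ be a sphere component of a regular level $f^{-1}(a)$. Near $\sigma$, identify $P$ with $\{|x|\ge1\}\subset\R^3\times\R$ so that $\Phi=a+y$. Attach a thin neighborhood of the unit ball in $\R^3\times\{0\}$, shaped like a concave lens, and extend $\Phi$ by the same formula. The end function gains a positive point of index $0$ just above $a$ and a negative point of index $3$ just below $a$. The sphere $\sigma$ disappears from the level $a$.
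\end{move}

\begin{move}[A $4$-handle]\label{mv:four}
Suppose that a component of $N$ lies inside a slab and is a $3$-sphere on which $f$ is a reparametrized height function, with positive minimum and negative maximum. Cap it with $B^4$, carrying the same reparametrized height function. The signs match along the seam, which we smooth as in Lemma~\ref{lem:collar}.
\end{move}

\subsection{A key lemma}

\begin{lemma}\label{lem:onto}
Moves~\ref{mv:flip}, \ref{mv:rewrite}, \ref{mv:three} and~\ref{mv:four} preserve $\pi_1$-surjectivity. So does Move~\ref{mv:slide} when it is applied to a good point.
\end{lemma}

\begin{proof}
It suffices to show that, up to homotopy, each $V_j$ and $Z_j$ changes only by the attachment of cells of dimension at least $2$. In Moves~\ref{mv:flip} and~\ref{mv:rewrite} they gain collars. In Moves~\ref{mv:three} and~\ref{mv:four} they gain only $3$- and $4$-cells.

For Move~\ref{mv:slide}, consider the collar coordinate $t$. Its restriction to $V_j$ has a critical point when a critical value crosses $\theta_j$. If the moving point has index $i$, then this critical point has index $i$ if the value is falling and $3-i$ if it is rising. For a good point the index is therefore at least $2$. On $Z_j$ the function $t$ has no interior critical points. Passing a critical point of index $k$ of its restriction to $V_j\cup V_{j+1}$ either attaches a $k$-cell or does not change the homotopy type.
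\end{proof}

\section{Extending the fibration over the exterior}\label{sec:proof}

\subsection{Results from $3$-manifold topology}
We use the Poincar\'e conjecture and the residual finiteness of compact $3$-manifold groups (\cite{hempelrf} and geometrization). We also use the next three theorems. Compression bodies are allowed to have vertical boundary.

\begin{theorem}[Haken, Casson--Gordon {\cite[Lemma 1.1]{cg87}}]\label{thm:haken}
Let $M=C^-\cup_TC^+$ be a Heegaard splitting of a cobordism rel boundary between surfaces $S^-\subset C^-$ and $S^+\subset C^+$ without sphere components. If $S^-$ compresses in $M$, then it has a compressing disk which meets $T$ in one circle and misses a complete system of meridian disks for $C^-$. If $M$ is reducible, then some essential sphere meets $T$ in one circle.
\end{theorem}

\begin{theorem}[Gerstenhaber--Rothaus~\cite{gr}; see {\cite[Lemma 3.1]{gordon}}]\label{thm:gr}
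Let $G$ be residually finite. Add $m$ generators and $m$ relations to $G$, so that the matrix of exponent sums of the new generators is nonsingular. Then $G$ injects into the resulting group.
\end{theorem}

\begin{theorem}[Gabai~\cite{gabai} for $Y=S^3$, Ni~\cite{ni}]\label{thm:ni}
Let $\kappa$ be a nontrivial null-homotopic knot in a closed $3$-manifold $Y$, such that $Y\setminus\kappa$ has no $S^1\times S^2$ summand. Then zero surgery on $\kappa$ has no $S^1\times S^2$ summand.
\end{theorem}

We need a relative form of the Laudenbach--Po\'enaru theorem~\cite{lp}, and include the standard argument. Let $N$ be a compact connected $3$-manifold with connected nonempty boundary. A finite system $\Sigma$ of disjoint interior spheres is \emph{complete} if surgery on $\Sigma$ gives one irreducible manifold with boundary together with some copies of $S^3$. Let $P(\Sigma)$ be $N\times I$ with $3$-handles attached along $\Sigma\times\{1\}$ and $4$-handles attached along these copies of $S^3$. The $4$-handles attach uniquely, by Cerf's theorem~\cite{cerf}.

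\begin{lemma}\label{lem:lp}
Up to diffeomorphism fixing $N\times\{0\}\cup\partial N\times I$, the manifold $P(\Sigma)$ does not depend on the complete system $\Sigma$.
\end{lemma}

\begin{proof}
A sphere disjoint from a complete system bounds a ball after the surgery. Adding it to the system preserves completeness and adds a cancelling $3$-, $4$-handle pair. This proves the lemma for disjoint systems.

Suppose that complete systems $\Sigma$ and $\Sigma'$ intersect transversely. Surger a sphere $\sigma\in\Sigma$ along an innermost disk of $\Sigma'$, obtaining spheres $\sigma_1,\sigma_2$ which we push off $\Sigma$. These three spheres cobound a three-holed $3$-sphere. Hence the system obtained from $\Sigma$ by replacing $\sigma$ with $\sigma_1,\sigma_2$ is complete. Both it and $\Sigma$ lie in $\Sigma\cup\{\sigma_1,\sigma_2\}$, so they give the same manifold. The new system meets $\Sigma'$ in fewer circles, and we conclude by induction.
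\end{proof}

\subsection{Constructing a Morse function on $W$}
Assume the hypotheses of Theorem~\ref{thm:main}, and let $X'$ be the exterior of $J$.

\begin{proposition}\label{prop:morse}
There is a $\pi_1$-surjective signed map $\Phi\colon W\to S^1$ whose end function is a fibration of $X'$. Its critical points have index $2$ or $3$, and exactly $m_j$ of those in $Z_j$ have index $3$.
\end{proposition}

\begin{proof}
We build $W$ and $\Phi$ together.

\step{Step 1: Attaching the $2$-handles.}
We first adjust $f$ and $L$ in $X$. Perturb $L$ so that its extreme values avoid $\Theta$, and choose a generic gradient-like field for $f$ tangent to $\partial X$. Consider the descending arcs of the index-$1$ points, and a descending arc from each minimum of $L$. Since $f$ has no local minima, these arcs reach the bottoms of their slabs, and by general position they miss the rest of $L$ and the other critical points. Lower the index-$1$ points and drag the minima of $L$ down along these arcs. The function is still adapted. In each slab, the index-$1$ points and the minima of $L$ now lie below the index-$2$ points and the maxima of $L$.

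Start with $X\times I$ and the map $(x,t)\mapsto p(x)$. Apply Move~\ref{mv:rewrite} to each slab, with the positive sign, to change the end function to $f$. Apply Move~\ref{mv:flip} to each index-$2$ point. This creates $m_j$ critical points of index $3$ in $Z_j$. The class of $p$ extends over $W$, so $f$ has degree zero on each component of $L$. Attach thin $2$-handles along $L$ by Move~\ref{mv:two}. The resulting signed map is ordered.

It is also $\pi_1$-surjective. Before the handles are attached, $V_j$ and $V_{j+1}$ are connected deformation retracts of $Z_j$. The map $\Phi$ is linear on the core disk of a handle, so the levels $\theta_j$ cut this disk along parallel chords. Up to homotopy $V_j$ gains these chords, and remains connected. A piece of core lying in $Z_j$ is of one of three kinds:
\begin{itemize}
\item a whole disk, which is a $2$-cell;
\item an end piece, attached along one arc, which does not change the homotopy type;
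\item a strip, attached along two arcs.
\end{itemize}
A strip acts as a $1$-cell, which we may represent either by its lower chord, in $V_j$, or by its upper chord, in $V_{j+1}$. So both $\pi_1V_j$ and $\pi_1V_{j+1}$ map onto $\pi_1Z_j$.

Every later move is covered by Lemma~\ref{lem:onto}, so the map will remain $\pi_1$-surjective. No further critical point of $\Phi$ of index $3$ will be created.

\step{Step 2: Compressing the levels.}
Whenever some $S_j$ has a sphere component, remove it by Move~\ref{mv:three}. The map stays ordered.

Suppose that there are no sphere components and that $S_j$ compresses in $M_j$. Theorem~\ref{thm:haken} gives a compressing disk $E$ meeting $T_j$ in one circle $c$, and a complete disk system $\Delta$ for $C_j^-$ which misses $E$. Cutting a compression body along a disk leaves compression bodies. We can therefore use Move~\ref{mv:rewrite} on $C_j^+$, keeping only indices $2$ and $3$, so that the lowest critical point $q$ has index $2$ and descending disk $E\cap C_j^+$. Use Move~\ref{mv:rewrite} on $C_j^-$, keeping only indices $0$ and $1$, so that the component containing $c$ has only index-$1$ points, whose ascending disks belong to $\Delta$.

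Now $c$ flows down to a curve $c'\subset S_j$. This curve is homotopic to $\partial E$ in $C_j^-$, and $S_j$ is $\pi_1$-injective in $C_j^-$. So $c'$ does not bound a disk in $S_j$. Lower $q$ to just below $\theta_j$ by Move~\ref{mv:slide}. The map is still ordered, $S_j$ has been compressed along $c'$, and the other levels over $\Theta$ are unchanged. If instead $S_{j+1}$ compresses in $M_j$, we argue symmetrically and raise a positive point of index $1$.

Give a component of genus $g$ with $b\in\{0,1\}$ boundary circles the weight $(g+b)^2$. Each compression lowers the total weight of $S_1,\dots,S_r$, and removing a sphere preserves it. So the process stops. Then no $S_j$ has a sphere component, and each is incompressible in the adjacent slabs. By the loop theorem, the $S_j$ are $\pi_1$-injective in $N$.

\step{Step 3: Reducing the slabs.}
Suppose that $M_j$ is reducible. Theorem~\ref{thm:haken} gives an essential sphere $\sigma$ meeting $T_j$ in one circle. By Move~\ref{mv:rewrite}, keeping all points good, we arrange the following. The highest critical point $q'$ of $C_j^-$ has index $1$ and ascending disk $\sigma\cap C_j^-$. The lowest critical point $q$ of $C_j^+$ has index $2$, and its descending disk is a parallel copy of $\sigma\cap C_j^+$.

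In the level just below $q'$, the attaching circle of $q$ bounds a disk containing exactly one foot of the $1$-handle of $q'$. Lower $q$ to just below $q'$. A level between them now has a sphere component isotopic to $\sigma$, and we apply Move~\ref{mv:three} to it. The new maximum cancels $q$, and both are negative. The new minimum cancels $q'$, and both are positive. So two applications of Move~\ref{mv:rewrite} remove all four points.

The map is again ordered, the $S_j$ are unchanged and still incompressible, and $M_j$ has been surgered along $\sigma$. By Kneser's finiteness theorem, after finitely many such steps every component of every slab is irreducible. Then so is every component of $N$.

\step{Step 4: Capping closed components.}
Let $N_0$ be the result of surgery on $L$. Turning the $3$-handles of $W$ upside down shows that $N_0$ is a connected sum of $X'$ with copies of $S^1\times S^2$. The present free end is obtained from $N_0$ by surgeries on spheres, so its closed components, being irreducible, are $3$-spheres. They contain no component of any $S_j$, so each lies inside a slab.

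On such a component, use Move~\ref{mv:rewrite} below $\tau_j$ to leave exactly one point of index $0$, the rest having index $1$. Make the index-$1$ points negative by Move~\ref{mv:flip}, which creates critical points of $\Phi$ of index $2$. All points except the minimum are now negative. Apply Move~\ref{mv:rewrite} outside a small ball around the minimum to obtain a height function, and then apply Move~\ref{mv:four}.

Each sphere used in Steps 2 and 3 can be isotoped off the balls created by earlier surgeries. These spheres therefore form a complete system in $N_0$. So do the attaching spheres of the $3$-handles of $W$, since $X'$ is irreducible. By Lemma~\ref{lem:lp}, we may identify the $4$-manifold we have built with $W$, and its free end with $X'$.

\step{Step 5: The levels are fibers of $J$.}
We claim that $S_j$ has no closed components. Use rational coefficients, and let $\widetilde W$ be the infinite cyclic cover. Since $W$ has the homology of a circle, $H_*(\widetilde W)$ is finite-dimensional~\cite{milnorc}. In the Mayer--Vietoris sequence
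\[H_2(\widetilde W)\to\bigoplus_{j\in\Z}H_1(V_j)\to\bigoplus_{j\in\Z}H_1(Z_j)\to H_1(\widetilde W),\]
the middle terms are therefore free $\Q[t^{\pm1}]$-modules of the same rank. That is,
\[\sum_{j=1}^rb_1(V_j)=\sum_{j=1}^rb_1(Z_j).\]
So the surjections $H_1(V_j)\to H_1(Z_j)\leftarrow H_1(V_{j+1})$ are isomorphisms, and hence so is $H_1(V_j)\to H_1(\widetilde W)$.

The fiber $F_{\theta_j}$ maps onto $H_1(\widetilde W)$, because $W$ is built on $X$ from $2$- and $3$-handles. It therefore maps onto $H_1(V_j)$. Write $\partial V_j=\Sigma_0\sqcup\Sigma$, where $\Sigma$ is the union of the closed components of $S_j$. Then $\Sigma_0$ is connected and contains $F_{\theta_j}$, so
\[H_2(V_j,\Sigma)\cong H^1(V_j,\Sigma_0)=0.\]
Thus $H_1(\Sigma)$ injects into $H_1(V_j)\cong H_1(\widetilde W)$. On the other hand, the infinite cyclic cover of $X'$ is $F'\times\R$, where $F'$ is the fiber of $J$. This has $H_2=0$, so any component of $\Sigma$ bounds a compact $3$-manifold in it, and half of the first homology of that component dies there. Since $\Sigma$ has no sphere components, it is empty.

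So the $S_j$ are disjoint incompressible Seifert surfaces for $J$. By~\cite[Proposition 3.1]{waldhausen}, applied in $F'\times\R$, they are fibers and each $M_j$ is a product.

\step{Step 6: Removing the critical points of the end function.}
Each $C_j^-$ is now a connected compression body on the nonempty surface $S_j$. Use Move~\ref{mv:rewrite} to leave only index-$1$ points in it. Make these negative by Move~\ref{mv:flip}, which again creates critical points of $\Phi$ of index $2$. All critical points in the product $M_j$ are now negative, so Move~\ref{mv:rewrite} removes them.
\end{proof}

\subsection{Understanding the levels}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Take $\Phi$ as in Proposition~\ref{prop:morse}. It is a submersion on each face and corner of $\partial W$. So $Z_j$ is a product along its sides, and is built on $V_j$ from some number $k_j$ of $2$-handles and $m_j$ $3$-handles. Upside down, it is built on $V_{j+1}$ from $m_j$ $1$-handles and $k_j$ $2$-handles.

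By $\pi_1$-surjectivity, $H_1(Z_j,V_{j+1};\Z)=0$. Hence the boundary map $\Z^{k_j}\to\Z^{m_j}$ is onto, and $k_j\ge m_j$. But
\[0=\chi(W)=\sum_{j=1}^r(k_j-m_j).\]
So $k_j=m_j$ for every $j$, and the boundary map is invertible. By Theorem~\ref{thm:gr}, the surjection $\pi_1V_{j+1}\to\pi_1Z_j$ is an isomorphism. We obtain a chain of surjections
\[\pi_1V_j\twoheadrightarrow\pi_1Z_j\cong\pi_1V_{j+1}\twoheadrightarrow\cdots\twoheadrightarrow\pi_1Z_{j+r-1}\cong\pi_1V_{j+r}\cong\pi_1V_j.\]
A finitely generated residually finite group is Hopfian, so each map in the chain is an isomorphism. By van Kampen's theorem, $\pi_1V_j\to\pi_1\widetilde W=[\pi_1W,\pi_1W]$ is an isomorphism.

The group $\pi_1F_{\theta_j}$ maps onto $\pi_1\widetilde W$, and hence onto $\pi_1V_j$. Since $\partial V_j$ is connected, the Poincar\'e conjecture shows that $V_j$ is irreducible. An irreducible $3$-manifold whose fundamental group is carried by a connected boundary subsurface is a compression body on that subsurface, by repeated use of the loop theorem (see~\cite[\S2]{ar}). This proves (1).

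Let $\pi=\pi_1Z_j$. The handle chain complex of $(Z_j,V_{j+1})$ over $\Z[\pi]$ is a single square matrix. It is onto, since $\pi_1V_{j+1}\cong\pi$. By Kaplansky's theorem that one-sided inverses of square matrices over $\Z[\pi]$ are two-sided, it is invertible. So $V_{j+1}\to Z_j$ is a homotopy equivalence, and by duality so is $V_j\to Z_j$. This proves (2).
\end{proof}

\subsection{Cancelling the handles}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
It suffices to show that each $Z_j$ is a product, compatibly with the product structure on its sides. This is clear if $m_j=0$, so let $m_j=1$.

The fibers of $K$ and $J$ have boundary, so $V=V_j$ and $V_{j+1}$ are handlebodies of the same genus. Let $\kappa\subset V$ be the attaching circle of the $2$-handle. It is null-homotopic, since $\pi_1V\to\pi_1Z_j$ is injective. Surgery on it gives $V_{j+1}\#(S^1\times S^2)$, so by homology the framing is zero.

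Suppose that $\kappa$ does not lie in a ball. Cut $V$ along essential disks missing $\kappa$ for as long as possible, each time keeping the piece that contains $\kappa$. We reach a handlebody $V'$ of positive genus in which $\kappa$ is null-homotopic, such that $V'\setminus\kappa$ is irreducible and $\partial V'$ is incompressible in $V'\setminus\kappa$. A nonseparating sphere in the surgered $V$ can be surgered off the cutting disks. So the surgered $V'$ also contains a nonseparating sphere.

Form a closed manifold $Y$ by gluing to $V'$ an irreducible manifold with incompressible boundary. Then $Y\setminus\kappa$ is irreducible and contains the closed incompressible surface $\partial V'$, so $\kappa$ is nontrivial in $Y$. This contradicts Theorem~\ref{thm:ni}.

Thus $\kappa$ lies in a ball, and by Theorem~\ref{thm:ni} for $S^3$ it is a $0$-framed unknot. Its $2$-handle is cancelled by a $3$-handle attached along the evident sphere. That sphere and the actual attaching sphere are both complete systems. By Lemma~\ref{lem:lp}, $Z_j$ is a product.
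\end{proof}

\section{From bands to Morse functions}\label{sec:bands}

We now trade each descent for one pair of critical points. This is the meridional stabilization of bridge surfaces, written in terms of functions.

\begin{lemma}\label{lem:descent}
Take a band diagram in which $F_\theta$ is forward for every $\theta\in\Theta$. After an isotopy of the bands, there is a Morse function $f\colon X\to S^1$ which has positive derivative along every core and satisfies the second condition of Definition~\ref{def:adapted}. It has one critical point of index $1$ and one of index $2$ for each descent, lying in the slab of that descent, and no others.
\end{lemma}

\begin{proof}
Shrink $\nu(K)$ and spin the ends of the bands around $K$, so that each core begins and ends with more than one full positive turn. This adds no descents. Start with $f=p$. We remove the descents one at a time, keeping the cores away from the critical points of $f$.

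Consider the first remaining descent on some core. Say it runs from level $\beta$ down to level $\alpha$. The ascending arc before it enters through the bottom of the slab, so it passes the level $\alpha-\epsilon$. Give the core a corner at the bottom of the descent. Let $\eta$ be the smooth arc which follows the core from level $\alpha-\epsilon$ up to $\beta$ and down to the corner, and then continues past the corner down to level $\alpha-\epsilon$.

By Lemma~\ref{lem:normal}, a thin tube around $\eta$ has coordinates $s\in[-s_2,s_2]$, $|y|\le\delta$, in which
\[f=h(s)+y_1,\qquad h(s)=\beta-s^2.\]
The corner is at some $s_0\in(0,s_2)$. Choosing $e_1$ tangent to the outgoing arc there, we may assume that the core leaves the tube along the ray $\{s=s_0,\ y_2=0,\ y_1\ge0\}$, and that the tube meets no other part of the cores.

Fix $s_1\in(s_0,s_2)$. Choose $g\le h$, equal to $h$ near $\pm s_2$, such that $g'>0$ for $s<s_1$ and $g'<0$ for $s>s_1$, and such that $g<h$ and $g''<0$ on $[0,s_1]$. For $u\in[0,1]$, the function $(1-u)h+ug$ has just one critical point, a nondegenerate maximum in $[0,s_1]$. Its value $\Psi(u)$ is smooth in $u$, and $\Psi'<0$ because $g<h$ there.

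For small $\delta$, choose a nondecreasing function $R$ from $[0,\delta]$ onto $[\Psi(1),\Psi(0)]$, constant near both ends, with $R'=1$ at exactly two points $r_1<r_2$ and $R''(r_1)>0>R''(r_2)$. Put $\rho=\Psi^{-1}\circ R$, which falls from $1$ to $0$. On the tube, replace $f$ by
\[f'(s,y)=y_1+\bigl(1-\rho(|y|)\bigr)h(s)+\rho(|y|)g(s).\]
This equals $f$ near the boundary of the tube, and its values stay strictly inside the range of the slab.

For fixed $y$, the function $f'$ has one critical point in $s$, a nondegenerate maximum with value $y_1+R(|y|)$. As a function of $y$, this value has exactly two critical points: a nondegenerate minimum at $(-r_1,0)$ and a nondegenerate saddle at $(-r_2,0)$. So $f'$ has exactly two critical points in the tube, of indices $1$ and $2$, and neither lies on a core.

Up to the corner, $f'$ restricts to $g$ on the core, and $g'>0$ there. Along the outgoing ray, $f'$ has positive derivative because $\rho'\le0$ and $g\le h$. After we round the corner, the descent is gone.
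\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concordance}]
Suppose first that each fiber contains at most one backward point. Then $p$ embeds the descents as disjoint closed arcs in $S^1$. Choose $\Theta$ in their complement so that each slab contains at most one descent. If we assume only that one fiber $F_\theta$ is forward, take $\Theta=\{\theta\}$. In either case, let $f$ be given by Lemma~\ref{lem:descent}.

The concordance exterior is obtained from $X\times I$ by attaching a $2$-handle for each band and a $3$-handle for each minimum~\cite[\S6.2]{gs}. The attaching circle $\ell_i$ of the $i$th $2$-handle is a band sum of the meridians of $K$ at the two ends of $\gamma_i$, along a thin strip following $\gamma_i$. It has linking number zero with $K$, so it runs around the two meridians in opposite directions.

Thus $\ell_i$ consists of four arcs: an edge of the strip, most of a meridian, the other edge, and most of the other meridian. We take the meridians near $\partial X$, where $f=p$. The derivative of $f$ is nonzero on each of the four arcs, with signs $(+,+,-,-)$ or $(+,-,-,+)$. After rounding corners, $f|_{\ell_i}$ has one maximum and one minimum. So $f$ is adapted to $(\bigcup_i\ell_i,\Theta)$, and $m_j$ is the number of descents in the $j$th slab. Apply Theorem~\ref{thm:main}.
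\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fiber} and~\ref{thm:onefiber}]
Remove a small ball around one minimum of $D$. This leaves a ribbon concordance from $K$ down to the unknot, with the same bands. Its exterior $W$ has a solid torus $X'$ as its free end. The exterior of the trivial disk in the small ball is a collar on $X'$. So $B^4\setminus\nu(D)\cong W$, with $D\times S^1$ corresponding to $(\partial X\times I)\cup X'$.

The compression bodies of Theorem~\ref{thm:concordance} end on disks, so they are handlebodies. Each meets $D\times S^1$ in a meridian disk, which we may isotope to $D\times\{\mathrm{pt}\}$ and join radially to $D$.
\end{proof}

\section{An example}\label{sec:example}

Let $K$ be the unknot. Cut $X$ along a fiber $F$ to obtain $D^2\times[0,1]$, with $p$ the height. We tie a reef knot in this cylinder as follows.

Place a vertical column of three positive half-twists on the left, at heights $[0.6,0.8]$. Place a column of three negative half-twists on the right, at heights $[0.2,0.4]$. Join the two inner upper ends by an arc with one maximum, and the two inner lower ends by an arc with one minimum. Run the four outer ends to the side of the cylinder. Let $\gamma_1$ be the strand with the minimum and $\gamma_2$ the strand with the maximum, both oriented from right to left. Then $\gamma_1$ descends only through the right column, and $\gamma_2$ descends only through the left column.

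Move the ends of $\gamma_1$ slightly to the front and those of $\gamma_2$ slightly to the back, so that a diameter of $F$ separates their feet on $K$. Let $b_3$ be a band in $F$ along this diameter. It cuts $F$ into two disks. Closing each $\gamma_i$ through its half of $F$ gives the pretzel link $P(3,-3)$, which is the $2$-component unlink. Choose bands $b_1,b_2$ along $\gamma_1,\gamma_2$ which form untwisted annuli with these halves. Surgery on all three bands then gives the $4$-component unlink, so we have a band diagram. After a slight tilt of $b_3$, every fiber contains at most one backward point.

The bands cannot be isotoped to be transverse. If they could, then the lifts of $\gamma_1$ and $\gamma_2$ to $D^2\times\R$ would become monotone, and so would form a trivial tangle. Every closure of a trivial two-strand tangle by arcs in the boundary sphere has bridge number at most $2$. But joining the two left ends and the two right ends gives the square knot, which has bridge number $3$.

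This example separates the two hypotheses on diagrams. The disk itself is trivial, as one sees by performing $b_3$ first. We know of no ribbon disk with fibered boundary which has been proved to have no transverse diagram at all.

\section{More questions and final comments}\label{sec:questions}

Two problems stand between Theorem~\ref{thm:main} and a full answer to Question~\ref{q:main}.

\begin{question}\label{q:forward}
Does every ribbon disk for a fibered knot have a band diagram with a forward fiber?
\end{question}

By Corollary~\ref{cor:unknot}, Question~\ref{q:forward} for the unknot is equivalent to the triviality of all its ribbon disks. The forward fiber enters the proof in Step 1, where it ensures that the levels cut each $2$-handle core into strips and end pieces. This is what gives surjectivity on $\pi_1$ from both sides.

\begin{question}
Is the $h$-cobordism of Theorem~\ref{thm:onefiber} always a product?
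\end{question}

It is described by a link of $m$ null-homotopic knots in a handlebody $H$, with a surgery to $H\#m(S^1\times S^2)$. For $m=1$ we appealed to Property R. For $m\ge2$ the same approach would need a form of the generalized Property R conjecture~\cite{gst}, and this is the reason for the number one in Theorem~\ref{thm:fiber}. Corollary~\ref{cor:unknot} avoids the difficulty because it uses only the handlebody.

\begin{thebibliography}{99}

\bibitem{agol} I. Agol, \emph{Ribbon concordance of knots is a partial ordering}, Commun. Amer. Math. Soc. 2 (2022), 374--379.

\bibitem{ar} I. Agol and Q. Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem{bnr} M. Borodzik, A. N\'emethi and A. Ranicki, \emph{Morse theory for manifolds with boundary}, Algebr. Geom. Topol. 16 (2016), 971--1023.

\bibitem{cg83} A. Casson and C. McA. Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. 74 (1983), 119--137.

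\bibitem{cg87} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem{cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{gabai} D. Gabai, \emph{Foliations and the topology of $3$-manifolds III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{gr} M. Gerstenhaber and O. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 1531--1533.

\bibitem{gst} R. Gompf, M. Scharlemann and A. Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and slice-ribbon conjectures}, Geom. Topol. 14 (2010), 2305--2347.

\bibitem{gs} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{gordon} C. McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. 257 (1981), 157--170.

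\bibitem{hempelrf} J. Hempel, \emph{Residual finiteness for $3$-manifolds}, Ann. of Math. Stud. 111 (1987), 379--396.

\bibitem{lm} K. Larson and J. Meier, \emph{Fibered ribbon disks}, J. Knot Theory Ramifications 24 (2015); arXiv:1410.4854.

\bibitem{lp} F. Laudenbach and V. Po\'enaru, \emph{A note on $4$-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem{livingston} C. Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. 29 (1982), 289--298.

\bibitem{mg} F. Manjarrez-Guti\'errez, \emph{Circular thin position for knots in $S^3$}, Algebr. Geom. Topol. 9 (2009), 429--454.

\bibitem{miller} M. Miller, \emph{Extending fibrations of knot complements to ribbon disk complements}, Geom. Topol. 25 (2021), 1479--1550; arXiv:1811.09639.

\bibitem{mz} M. Miller and A. Zupan, \emph{Equivalent characterizations of handle-ribbon knots}, arXiv:2005.11243.

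\bibitem{milnorh} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{milnorc} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{miyazaki} K. Miyazaki, \emph{A note on genera of band sums that are fibered}, J. Knot Theory Ramifications 27 (2018).

\bibitem{ni} Y. Ni, \emph{Null-homotopic knots have Property R}, Math. Proc. Cambridge Philos. Soc. 175 (2023).

\bibitem{scharlemann} M. Scharlemann, \emph{Smooth spheres in $\R^4$ with four critical points are standard}, Invent. Math. 79 (1985), 125--141.

\bibitem{st} M. Scharlemann and A. Thompson, \emph{Thin position for $3$-manifolds}, Contemp. Math. 164 (1994), 231--238.

\bibitem{suzuki} S. Suzuki, \emph{Knotting problems of $2$-spheres in the $4$-sphere}, Math. Sem. Notes Kobe Univ. 4 (1976), 241--371.

\bibitem{waldhausen} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

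\end{thebibliography}
\end{document}
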